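# Soft-photon theorem for pion-proton elastic scattering beyond the order $\omega^0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\pi^\pm p\to\pi^\pm p\gamma$ in QCD, at lowest order in the electromagnetic coupling and to all orders in the photon energy $\omega$. Away from thresholds the amplitude is a closed expression in the on-shell elastic amplitudes and form factors, plus an analytic, gauge-invariant remainder. Time reversal removes about half of the functions which this remainder could contain. Seven functions of energy and angle survive at order $\omega$, for real and virtual photons alike. For real photons we find their number at every order. We then derive predictions which go beyond the Low-Burnett-Kroll order and contain no unknown function. The unpolarized elastic cross section fixes a photon asymmetry up to corrections of order $\omega^3$, and it fixes a sequence of angular moments to arbitrarily high order. The $\pi p$ photon spectrum through relative order $\omega^3$ contains a single unknown real function of energy. For $pp\to pp\gamma$ this function drops out, and on-shell data determine the first four terms of the spectrum.

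## I. INTRODUCTION

The subject of this paper is the relation between the reactions

$$\pi^\pm+p\to\pi^\pm+p, \tag{1.1}$$

$$\pi^\pm+p\to\pi^\pm+p+\gamma \tag{1.2}$$

for small photon energy $\omega$.

Low [1] showed that the terms of order $\omega^{-1}$ and $\omega^0$ of a radiative amplitude follow from the amplitude without radiation. Weinberg [2] gave the pole term for general reactions. Burnett and Kroll [3], and Bell and Van Royen [4], showed that the first two terms of the unpolarized cross section require only the unpolarized non-radiative cross section. Recent discussions are found in [5–7]. Lebiedowicz, Nachtmann, and Szczurek [8] derived the Laurent coefficients of order $\omega^{-1}$ and $\omega^0$ for (1.2) in full QCD, for real and virtual photons. They also obtained the first two terms of the cross sections.

At higher orders gauge invariance fixes only a part of the amplitude. This part was given at tree level by Hamada and Shiu [9] and by Li, Lin, and Zhang [10]. The work closest to ours is that of Beneke, Santana, and Stillger [11]; see also [12]. For massless particles at tree level they split the amplitude, to all orders, into a universal and a local part, and they count the local terms for scalars.

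Our aim is to find what can still be predicted beyond the order $\omega^0$. We first establish such a splitting for (1.2) in full QCD. We then use the fact that the remainder is analytic at vanishing photon momentum, so that one power series describes both emission and absorption. For an elastic reaction, time reversal therefore restricts each coefficient of this series. This leads to observables from which the remainder cancels at orders where it is present in the amplitude.

Our tools are those of [8]: Poincaré, $P$, and $T$ invariance, current conservation, the reduction formulas, and the Landau conditions [13,14] as the criterion for analyticity. We use the metric and $\gamma$-matrix conventions of [15]. "Relative order $\omega^r$" always means relative to the leading soft term.

Section II fixes the on-shell input. Section III treats the amplitude for (1.2), Sec. IV the cross sections, and Sec. V proton-proton scattering. Section VI contains our conclusions. Appendix A gives the Landau analysis, Appendix B the symmetry relations, and Appendix C a comparison with the literature.

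A reader interested mainly in the results may go to the following equations. The all-order amplitude is (3.16), with (3.11)–(3.13). The new term at order $\omega$ is (3.20), and the number of functions at order $\omega^n$ is (3.23). The $\pi p$ spectrum is (4.11). The predictions without unknown functions are (4.5), (4.9), (4.18), and (5.3).

## II. THE ON-SHELL AMPLITUDES FOR $\pi^\pm p\to\pi^\pm p$ AND THE PHOTON VERTICES

We write the proton spinors as $u=U(p)\chi$, where $\chi$ is a Pauli spinor and

$$U(p)=\frac{\not{p}+m_p}{\sqrt{p^0+m_p}}\begin{pmatrix}1_2\\0\end{pmatrix},\qquad U(p)\bar U(p)=\not{p}+m_p. \tag{2.1}$$

Amplitudes are then $2\times2$ matrices. The pion charge is $\eta e$ with $\eta=\pm1$, and we omit the label $\pm$ on the amplitudes.

The amplitude for $\pi(p_a)+p(p_b)\to\pi(p_1)+p(p_2)$ is

$$\mathcal T=\bar U(p_2)\,H\big(s,t;\tfrac12(p_a+p_1)\big)\,U(p_b),\qquad H(x,y;q)=A(x,y)+\not{q}\,B(x,y). \tag{2.2}$$

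Let $\mathbf n$ and $\mathbf n'$ be the c.m. directions of the incoming and outgoing pion, with $\cos\theta=\mathbf n\cdot\mathbf n'$. For $0<\theta<\pi$ we define

$$\mathbf e_1=\frac{\mathbf n+\mathbf n'}{|\mathbf n+\mathbf n'|},\qquad \mathbf e_2=\frac{\mathbf n'-\mathbf n}{|\mathbf n'-\mathbf n|},\qquad \mathbf e_3=\mathbf e_1\times\mathbf e_2. \tag{2.3}$$

Vector components $1,2,3$ refer to this basis. In particular $\sigma_i=\boldsymbol\sigma\cdot\mathbf e_i$, and we set $\sigma_0=1$. In the c.m. system

$$\mathcal T=f_0+f_3\sigma_3,\qquad \mathcal K_0(s,t)\equiv|f_0|^2+|f_3|^2=64\pi^2s\,\frac{d\sigma_{\rm el}}{d\Omega}. \tag{2.4}$$

For a transition $p\to p-k$ between on-shell states, the pion and proton vertices are

$$F_\pi(k^2)(2p-k)_\lambda,\qquad \Gamma^0_\lambda=F_1(k^2)\gamma_\lambda-\frac{i}{2m_p}F_2(k^2)\sigma_{\lambda\nu}k^\nu. \tag{2.5}$$

The form factors are real and analytic near $k^2=0$, and $F_\pi(0)=F_1(0)=1$.

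We call an energy $\sqrt s>m_p+m_\pi$ *regular* if it is not a sum of masses of particles which are stable in QCD. Only a discrete set of thresholds is excluded. All expansions below are made at a regular energy. This restriction is needed already at order $\omega^0$, since $\partial_sA$ and $\partial_sB$ in general diverge where a two-body channel opens [16].

## III. THE REACTIONS $\pi^\pm p\to\pi^\pm p\gamma$

### A. Kinematics and pole terms

We consider

$$\pi^\pm(p_a)+p(p_b)\to\pi^\pm(p_1')+p(p_2')+\gamma(k,\varepsilon),\qquad k=p_a+p_b-p_1'-p_2'. \tag{3.1}$$

We use real polarization vectors. The amplitude is $\varepsilon^\lambda\mathcal A_\lambda$, where $\mathcal A_\lambda$ is the connected matrix element of $-\mathcal J_\lambda(0)$ between the hadronic in and out states and $\mathcal J_\lambda$ is the electromagnetic current. Current conservation gives

$$k^\lambda\mathcal A_\lambda=0. \tag{3.2}$$

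The four hadrons are always on shell, but $k$ may be *any* small real four-vector. For $k^0<0$ the matrix element describes absorption.

We set

$$\begin{aligned}
s&=(p_a+p_b)^2,& s'&=(p_1'+p_2')^2,\\
t_\pi&=(p_a-p_1')^2,& t_p&=(p_b-p_2')^2,\\
K&=\tfrac12(p_a+p_b+p_1'+p_2'),& Q&=\tfrac12(p_a+p_1'),
\end{aligned}\tag{3.3}$$

and

$$D_{a,b}=k^2-2p_{a,b}\cdot k,\qquad D_{1,2}=k^2+2p'_{1,2}\cdot k. \tag{3.4}$$

We need coordinates which treat the initial and final hadrons alike. We work in the rest frame of $K$ and put $\bar s=K^2$, $\omega=k^0$. The incoming and outgoing pairs have momenta $K+k/2$ and $K-k/2$. Let $\mathbf n$ and $\mathbf n'$ be the pion directions in the rest frames of these pairs, reached by rotation-free boosts. Then $(\bar s,\mathbf n,\mathbf n',k)$ are analytic coordinates near $k=0$. We keep the definitions of $\theta$ and $\mathbf e_i$ from Sec. II. We have

$$s-s'=2K\cdot k=2\sqrt{\bar s}\,\omega,\qquad \tfrac12(s+s')=\bar s+\tfrac14k^2. \tag{3.5}$$

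For a real photon the c.m. energy used in [8] is $\omega_{\rm cm}=\omega\sqrt{\bar s/s}$. Unless stated otherwise, we expand at fixed $\bar s,\mathbf n,\mathbf n'$.

The amplitude is the sum of four external-emission terms and a structure term $\mathcal A^{(e)}_\lambda$; see Eqs. (3.18)–(3.27) of [8]. Each external term is the product of a full vertex, a full propagator, and the off-shell four-point function. In Appendix A we show that the propagator poles are the only singularities near $k=0$. Hence

$$\mathcal A_\lambda=\sum_{i=a,b,1,2}\frac{\mathcal Z^i_\lambda}{D_i}+\mathcal A^{(e)}_\lambda, \tag{3.6}$$

where $\mathcal Z^i_\lambda$ and $\mathcal A^{(e)}_\lambda$ are analytic, that is, given by convergent power series in our coordinates.

On the real hypersurface $D_i=0$ the intermediate hadron is on shell. There the vertex and the four-point function reduce to (2.5) and (2.2). For the proton this follows from the second relation in (2.1). With $\bar U\equiv\bar U(p_2')$ and $U\equiv U(p_b)$ we have, on the respective hypersurfaces,

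$$\begin{aligned}
\mathcal Z^a_\lambda&=\eta eF_\pi\,(2p_a-k)_\lambda\,\bar U H(s',t_p;Q-\tfrac12k)U,\\
\mathcal Z^1_\lambda&=\eta eF_\pi\,(2p_1'+k)_\lambda\,\bar U H(s,t_p;Q+\tfrac12k)U,\\
\mathcal Z^b_\lambda&=e\,\bar U H(s',t_\pi;Q)(\not{p}_b-\not{k}+m_p)\Gamma^0_\lambda U,\\
\mathcal Z^2_\lambda&=e\,\bar U\Gamma^0_\lambda(\not{p}_2'+\not{k}+m_p)H(s,t_\pi;Q)U.
\end{aligned}\tag{3.7}$$

At $k=0$ we have $\partial D_i/\partial k\neq0$, so $D_i$ can be taken as one of the coordinates. For an analytic function $\Phi$ the Taylor series in $D_i$ then shows that

$$\Phi\big|_{D_i=0}=0\quad\Longrightarrow\quad \Phi/D_i\ \text{is analytic}. \tag{3.8}$$

### B. The on-shell part and the remainder

We now construct a conserved current with the residues (3.7). We use the arguments of the "two-$s$-two-$t$" approximation of Liou, Lin, and Gibson [17], and we include the form factors in the manner of Gross and Riska [18]. Define

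$$\begin{aligned}
V_\lambda(v)&=v_\lambda+\frac{F_\pi(k^2)-1}{k^2}\big(k^2v_\lambda-k_\lambda\,k\cdot v\big),\\
\Gamma_\lambda&=\Gamma^0_\lambda-\frac{F_1(k^2)-1}{k^2}\,k_\lambda\not{k},
\end{aligned}\tag{3.9}$$

$$\delta H(y)=\frac{H(s,y;Q)-H(s',y;Q)}{s-s'}. \tag{3.10}$$

These quantities are analytic at $k=0$. We put

$$\mathcal A^{\rm on}_\lambda=e\,\bar U\big(\eta\,\mathcal M^\pi_\lambda+\mathcal M^p_\lambda\big)U, \tag{3.11}$$

where

$$\begin{aligned}
\mathcal M^\pi_\lambda={}&\frac{V_\lambda(2p_a-k)}{D_a}H(s',t_p;Q-\tfrac12k)+\frac{V_\lambda(2p_1'+k)}{D_1}H(s,t_p;Q+\tfrac12k)\\
&-2K_\lambda\,\delta H(t_p)-\tfrac12\gamma_\lambda\big[B(s,t_p)+B(s',t_p)\big],
\end{aligned}\tag{3.12}$$

$$\begin{aligned}
\mathcal M^p_\lambda={}&H(s',t_\pi;Q)\frac{\not{p}_b-\not{k}+m_p}{D_b}\Gamma_\lambda+\Gamma_\lambda\frac{\not{p}_2'+\not{k}+m_p}{D_2}H(s,t_\pi;Q)\\
&-2K_\lambda\,\delta H(t_\pi).
\end{aligned}\tag{3.13}$$

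We have $k^\lambda V_\lambda(v)=k\cdot v$, $k^\lambda\Gamma_\lambda=\not{k}$, and

$$\begin{aligned}
k\cdot(2p_a-k)&=-D_a,&(\not{p}_b-\not{k}+m_p)\not{k}\,U&=-D_bU,\\
k\cdot(2p_1'+k)&=D_1,&\bar U\not{k}(\not{p}_2'+\not{k}+m_p)&=D_2\bar U.
\end{aligned}\tag{3.14}$$

Contracted with $k^\lambda$, the first line of (3.12) therefore gives

$$(s-s')\,\delta H(t_p)+\tfrac12\not{k}\big[B(s,t_p)+B(s',t_p)\big].$$

Between the spinors, the first line of (3.13) gives $(s-s')\,\delta H(t_\pi)$. By (3.5) the second lines cancel these terms. Thus $k^\lambda\mathcal A^{\rm on}_\lambda=0$ holds exactly.

Equation (3.14) also shows that the extra terms proportional to $k_\lambda$ in (3.9) do not contribute to the residues. So $\mathcal A^{\rm on}_\lambda$ has the form (3.6) with the same residues (3.7). By (3.8) and (3.2), the difference $\mathcal R_\lambda=\mathcal A_\lambda-\mathcal A^{\rm on}_\lambda$ is analytic and conserved.

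Let $\partial_\lambda=\partial/\partial k^\lambda$, and define the analytic, antisymmetric tensor

$$X_{\lambda\nu}(k)=\int_0^1dz\,z\,\big(\partial_\nu\mathcal R_\lambda-\partial_\lambda\mathcal R_\nu\big)(zk). \tag{3.15}$$

Differentiating $k^\nu\mathcal R_\nu=0$ gives $k^\nu\partial_\lambda\mathcal R_\nu=-\mathcal R_\lambda$. It follows that

$$k^\nu X_{\lambda\nu}(k)=\int_0^1dz\,\frac{d}{dz}\big[z\,\mathcal R_\lambda(zk)\big]=\mathcal R_\lambda(k).$$

Collecting the six components of $X_{\lambda\nu}$ into two three-vectors, we obtain the exact representation

$$\varepsilon^\lambda\mathcal A_\lambda=\varepsilon^\lambda\mathcal A^{\rm on}_\lambda+\boldsymbol{\mathcal E}\cdot\mathbf X_E(k)+\boldsymbol{\mathcal B}\cdot\mathbf X_M(k), \tag{3.16}$$

with

$$\boldsymbol{\mathcal E}=\omega\boldsymbol\varepsilon-\varepsilon^0\mathbf k,\qquad \boldsymbol{\mathcal B}=\mathbf k\times\boldsymbol\varepsilon. \tag{3.17}$$

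It holds for real and virtual photons, and $\mathbf X_{E,M}$ are analytic at $k=0$.

### C. Restrictions from $P$ and $T$ invariance

We take $0<\theta<\pi$ and write

$$\varepsilon^\lambda\mathcal A_\lambda=\sum_{\alpha=0}^3a_\alpha(k,\varepsilon)\,\sigma_\alpha. \tag{3.18}$$

Let $r_i$ be the spatial reflection which reverses $\mathbf e_i$. The reflection $r_3$ fixes $\mathbf n$ and $\mathbf n'$, while $r_2$ exchanges them. In Appendix B we derive

$$\begin{aligned}
a_\alpha(r_3k,r_3\varepsilon)&=\xi_\alpha\,a_\alpha(k,\varepsilon),&(\xi_\alpha)&=(+,-,-,+),\\
a_\alpha(-r_2k,r_2\varepsilon)&=\zeta_\alpha\,a_\alpha(k,\varepsilon),&(\zeta_\alpha)&=(+,+,-,+).
\end{aligned}\tag{3.19}$$

We show there that $\mathcal A^{\rm on}$ obeys the same relations. They therefore hold for $\mathcal R$, and for each order of its Taylor series in $k$.

The linear term of $\mathcal R$ is a combination of the 24 products $\sigma_\alpha\mathcal E_i$ and $\sigma_\alpha\mathcal B_i$. Under the two substitutions in (3.19) the fields acquire the following signs.

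| | $\mathcal E_1$ | $\mathcal E_2$ | $\mathcal E_3$ | $\mathcal B_1$ | $\mathcal B_2$ | $\mathcal B_3$ |
|---|---|---|---|---|---|---|
| $(r_3k,\,r_3\varepsilon)$ | $+$ | $+$ | $-$ | $-$ | $-$ | $+$ |
| $(-r_2k,\,r_2\varepsilon)$ | $-$ | $+$ | $-$ | $+$ | $-$ | $+$ |

The first condition leaves twelve products, and the second removes five of these. We find

$$\begin{aligned}
\varepsilon^\lambda\mathcal A_\lambda=\varepsilon^\lambda\mathcal A^{\rm on}_\lambda+e\big[&(x_1+x_2\sigma_3)\,\mathcal E_2+(x_3+x_4\sigma_3)\,\mathcal B_3\\
&+x_5\,\sigma_1\mathcal B_1+x_6\,\sigma_2\mathcal B_2+x_7\,\sigma_2\mathcal E_3\big]+\mathcal O(\omega^2).
\end{aligned}\tag{3.20}$$

Here all components of $k$ count as $\mathcal O(\omega)$. The seven complex functions $x_i(\bar s,\theta)$ do not depend on the direction, polarization, or virtuality of the photon. Since $\mathcal R$ vanishes at $k=0$, its linear term is the same in any coordinates. Thus (3.20) also supplies the term of order $\omega$ in the Laurent expansion of [8].

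We turn to the higher orders for real photons, with $k=\omega(1,\hat{\mathbf k})$, $\varepsilon^0=0$, and $\boldsymbol\varepsilon\cdot\hat{\mathbf k}=0$. By (3.16), the coefficient of $\omega^n\sigma_\alpha$ in $\varepsilon^\lambda\mathcal R_\lambda$ has the form

$$\boldsymbol\varepsilon\cdot\mathbf u+(\hat{\mathbf k}\times\boldsymbol\varepsilon)\cdot\mathbf v,$$

where $\mathbf u$ and $\mathbf v$ are vector polynomials in $\hat{\mathbf k}$ of degree at most $n-1$. Such polynomials contain only total angular momenta $j\le n$. The map from $(\mathbf u,\mathbf v)$ to the transverse field multiplying $\boldsymbol\varepsilon$ commutes with rotations. The multipole expansion of this field therefore stops at $j=n$:

$$\varepsilon^\lambda\mathcal R_\lambda=\sum_{n\ge1}\omega^n\sum_\alpha\sigma_\alpha\sum_{j=1}^n\sum_{\mu=-j}^j\big[b^E_{n\alpha j\mu}\,\boldsymbol\varepsilon+b^M_{n\alpha j\mu}\,\hat{\mathbf k}\times\boldsymbol\varepsilon\big]\cdot\nabla Y_{j\mu}(\hat{\mathbf k}). \tag{3.21}$$

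All multipoles with $j>n$ at order $\omega^n$ are thus given by $\mathcal A^{\rm on}$.

We take for $Y_{j\mu}$ the real harmonic polynomials with polar axis $\mathbf e_1$ and azimuth measured from $\mathbf e_2$. They have definite parities $\varrho_2,\varrho_3$ under $r_2,r_3$, with $\varrho_2\varrho_3=(-1)^\mu$. The substitution $k\to-r_2k$ means $(\omega,\hat{\mathbf k})\to(-\omega,r_2\hat{\mathbf k})$. Hence (3.19) requires

$$(\varrho_3,\varrho_2)=\pm\big(\xi_\alpha,\,(-1)^n\zeta_\alpha\big), \tag{3.22}$$

with the upper sign for $b^E$ and the lower sign for $b^M$.

A harmonic with $(-1)^{\mu}=(-1)^n\xi_\alpha\zeta_\alpha$ is therefore allowed exactly once, either as an electric or as a magnetic multipole. The others are forbidden. There are $n(n+2)$ harmonics with $1\le j\le n$. Since $\sum_\mu(-1)^\mu=(-1)^j$, the number of them with $\mu-n$ even is $\lceil n(n+2)/2\rceil$. Finally $(\xi_\alpha\zeta_\alpha)=(+,-,+,+)$. The number of functions of $(\bar s,\theta)$ at order $\omega^n$ is thus

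$$N_n=3\Big\lceil\frac{n(n+2)}2\Big\rceil+\Big\lfloor\frac{n(n+2)}2\Big\rfloor=2n(n+2)+\frac{1-(-1)^n}{2}. \tag{3.23}$$

This gives $N_1=7$, $N_2=16$, $N_3=31$.

The conditions which we have imposed allow no further reduction. For each allowed set of indices we may add to the amplitude the term

$$b(\bar s,\theta)\,\sigma_\alpha\,\omega^{n-j}\,\boldsymbol{\mathcal E}\cdot\nabla Y_{j\mu}(\mathbf k), \tag{3.24}$$

with $\boldsymbol{\mathcal B}$ in place of $\boldsymbol{\mathcal E}$ in the magnetic case and with an arbitrary analytic $b$. This term is polynomial in $k$, gauge invariant, and obeys (3.19). It is rotation covariant in the rest frame of $K$, and so extends covariantly to all frames. It leaves the residues (3.7) unchanged and shifts exactly one coefficient in (3.21).

## IV. CROSS SECTIONS FOR $\pi^\pm p\to\pi^\pm p\gamma$ FOR $\omega\to0$

We consider real photons and unpolarized particles, and define

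$$\mathcal K=-\tfrac12\,{\rm tr}\big(\mathcal A^\dagger_\lambda\mathcal A^\lambda\big)=\sum_{\varepsilon}\sum_\alpha|a_\alpha|^2. \tag{4.1}$$

We define $\mathcal K^{\rm on}$ in the same way from $\mathcal A^{\rm on}$.

Let $w(s)=\{[s-(m_p+m_\pi)^2][s-(m_p-m_\pi)^2]\}^{1/2}$. The flux factor is $2w(s)$, and the three-body phase space is

$$\frac{ds'}{2\pi}\;\frac{(s-s')\,d\Omega}{32\pi^2s}\;\frac{w(s')\,d\Omega'}{32\pi^2s'}.$$

The boosts which define $\mathbf n$ and $\mathbf n'$ are along $\hat{\mathbf k}$. After integration over one overall azimuth we may therefore replace $d\Omega\,d\Omega'$ by $2\pi\,d\cos\theta\,d\Omega_{\hat k}$, with $\hat{\mathbf k}$ referred to the basis (2.3). This gives

$$\frac{d\sigma}{ds'\,d\cos\theta\,d\Omega_{\hat k}}=\frac{(s-s')\,w(s')}{2^{11}\pi^4\,s\,s'\,w(s)}\;\mathcal K. \tag{4.2}$$

### A. The mirror asymmetry

By (3.6), $\omega^2\mathcal K$ is analytic in $\omega$ at $\omega=0$, uniformly in all angles. The second relation in (3.19) gives

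$$\mathcal K(\omega,\hat{\mathbf k})=\mathcal K(-\omega,r_2\hat{\mathbf k}), \tag{4.3}$$

and the same holds for $\mathcal K^{\rm on}$. Therefore

$$\mathcal K=\sum_{r\ge-2}c_r(\hat{\mathbf k})\,\omega^r,\qquad c_r(r_2\hat{\mathbf k})=(-1)^rc_r(\hat{\mathbf k}). \tag{4.4}$$

The directions $\hat{\mathbf k}$ and $r_2\hat{\mathbf k}$ describe two emission events with the same $s$, $s'$, and $\theta$. They differ by the exchange of the angles which the photon makes with $\mathbf n$ and $\mathbf n'$. Wherever $c_{-2}\ne0$, we obtain

$$\frac{d\sigma(\hat{\mathbf k})-d\sigma(r_2\hat{\mathbf k})}{d\sigma(\hat{\mathbf k})+d\sigma(r_2\hat{\mathbf k})}=\omega\,\frac{c_{-1}(\hat{\mathbf k})}{c_{-2}(\hat{\mathbf k})}+\mathcal O(\omega^3). \tag{4.5}$$

The coefficients $c_{-2}$ and $c_{-1}$ are those of $\mathcal K^{\rm on}$. By the Burnett-Kroll theorem [3,6] they depend on the dynamics only through $\mathcal K_0$ and its first derivatives. That theorem alone would leave an error of order $\omega^2$ in (4.5).

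### B. The relative orders $\omega^2$ and $\omega^3$

The pole term of the amplitude is $(e/\omega)(\boldsymbol\varepsilon\cdot\mathbf J)(f_0+f_3\sigma_3)$, where

$$\mathbf J=\eta\,[\mathbf h(v_\pi\mathbf n)-\mathbf h(v_\pi\mathbf n')]+\mathbf h(-v_p\mathbf n)-\mathbf h(-v_p\mathbf n'),\qquad \mathbf h(\mathbf v)=\frac{\mathbf v-\hat{\mathbf k}(\hat{\mathbf k}\cdot\mathbf v)}{1-\hat{\mathbf k}\cdot\mathbf v}. \tag{4.6}$$

Here $v_\pi$ and $v_p$ are the c.m. speeds at the energy $\sqrt{\bar s}$. Since $\mathcal R=\mathcal O(\omega)$, we have

$$\mathcal K-\mathcal K^{\rm on}=d_0(\hat{\mathbf k})+\omega\,d_1(\hat{\mathbf k})+\mathcal O(\omega^2). \tag{4.7}$$

By (4.3), $d_0$ is even and $d_1$ is odd under $r_2$. The term $d_0$ is the interference of the pole term with the bracket in (3.20):

$$\begin{gathered}
d_0=2e^2\big[\rho_E\,J_2+\rho_M\,(\hat{\mathbf k}\times\mathbf J)_3\big],\\
\rho_E={\rm Re}(f_0^*x_1+f_3^*x_2),\qquad \rho_M={\rm Re}(f_0^*x_3+f_3^*x_4).
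\end{gathered}\tag{4.8}$$

At given $(\bar s,\theta)$, the whole photon angular distribution through relative order $\omega^2$ thus contains two unknown real numbers.

Now let $W(\hat{\mathbf k})$ be any bounded weight which is even under $r_2$ and orthogonal on the sphere to $J_2$ and to $(\hat{\mathbf k}\times\mathbf J)_3$. Then both $d_0$ and $d_1$ integrate to zero, and

$$\int d\Omega_{\hat k}\,W\,\mathcal K=\int d\Omega_{\hat k}\,W\,\mathcal K^{\rm on}+\mathcal O(\omega^2). \tag{4.9}$$

The four coefficients of $\omega^{-2},\dots,\omega^1$ of all these moments are fixed by $A$, $B$, and $F_2(0)$.

For the photon spectrum we need the weight $W=1$. Axial symmetry about $\mathbf v$ and an elementary integration give

$$\begin{gathered}
\int d\Omega_{\hat k}\,\hat{\mathbf k}\times\mathbf h(\mathbf v)=0,\qquad \int d\Omega_{\hat k}\,\mathbf h(\mathbf v)=2\pi\,\varphi(v)\,\frac{\mathbf v}{v},\\
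\varphi(v)=v\int_{-1}^1dz\,\frac{1-z^2}{1-vz}=\frac2v-\frac{1-v^2}{v^2}\ln\frac{1+v}{1-v}.
\end{gathered}\tag{4.10}$$

All odd orders in (4.4) drop out upon integration over $\hat{\mathbf k}$. With $I_r(\bar s)=\int d\cos\theta\,d\Omega_{\hat k}\,c_{r-2}$, Eqs. (4.2) and (3.5) give

$$\omega_{\rm cm}\frac{d\sigma}{d\omega_{\rm cm}}=\frac{\bar s\,w(s')}{2^9\pi^4\,s\,s'\,w(s)}\big[I_0(\bar s)+\omega^2I_2(\bar s)+\mathcal O(\omega^4)\big]. \tag{4.11}$$

Here $\bar s=(s+s')/2$, and $I_0$ follows from $c_{-2}=e^2\mathbf J^2\mathcal K_0$. From (4.8), (4.10), and $\mathbf n'-\mathbf n=2\sin(\theta/2)\,\mathbf e_2$ we get

$$I_2=I_2^{\rm on}+8\pi e^2\big[\varphi(v_p)-\eta\,\varphi(v_\pi)\big]\int_{-1}^1d\cos\theta\,\sin\frac\theta2\;\rho_E(\bar s,\theta), \tag{4.12}$$

where $I_2^{\rm on}$ is computed from $\mathcal K^{\rm on}$. The last integral is the only unknown quantity in the spectrum through relative order $\omega^3$.

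### C. Moments which are fixed to arbitrarily high order

Here we use the factorization of the double poles of a cross section, an idea due to Chew and Low [19]. The trace in (4.1) defines $\mathcal K$ also for $k^2\ne0$. From (3.6),

$$\mathcal K=\sum_i\frac{C_i}{D_i^2}+\frac{G_1}{D_aD_bD_1D_2},\qquad C_i=-\tfrac12\,{\rm tr}\big(\mathcal Z^{i\dagger}_\lambda\mathcal Z^{i\lambda}\big), \tag{4.13}$$

with $G_1$ analytic.

On $D_i=0$ the residue (3.7) is the product of an elastic amplitude and an on-shell current $j_\lambda$. For the pion,

$$j_\lambda j^\lambda=(4m_\pi^2-k^2)F_\pi^2\equiv\kappa_\pi(k^2).$$

For the proton in the Breit frame, $j^0=2m_pG_E$ and $\mathbf j=-iG_M\,\boldsymbol\sigma\times\mathbf k$, where $G_E=F_1+k^2F_2/(4m_p^2)$ and $G_M=F_1+F_2$. Hence

$$j^\dagger_\lambda j^\lambda=j_\lambda j^{\lambda\dagger}=4m_p^2G_E^2+2k^2G_M^2\equiv\kappa_p(k^2).$$

This is a multiple of the unit matrix, and therefore the same in all frames. It follows that

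$$C_i=-e^2\kappa_i(k^2)\,\mathcal K_0^i\qquad\text{on } D_i=0, \tag{4.14}$$

where $\kappa_i$ is $\kappa_\pi$ or $\kappa_p$, and $\mathcal K_0^i$ is $\mathcal K_0$ with the arguments of $H$ in (3.7). By (3.8) we may replace $C_i$ in (4.13) by the right-hand side of (4.14). This only changes the analytic function $G_1$.

Now we return to $k^2=0$, where $\kappa_i=4m_i^2$. Define

$$\Pi=(p_a\cdot k)(p_b\cdot k)(p_1'\cdot k)(p_2'\cdot k), \tag{4.15}$$

$$\mathcal K^{\rm pole}=-e^2\left[\frac{m_\pi^2\mathcal K_0(s',t_p)}{(p_a\cdot k)^2}+\frac{m_\pi^2\mathcal K_0(s,t_p)}{(p_1'\cdot k)^2}+\frac{m_p^2\mathcal K_0(s',t_\pi)}{(p_b\cdot k)^2}+\frac{m_p^2\mathcal K_0(s,t_\pi)}{(p_2'\cdot k)^2}\right]. \tag{4.16}$$

We have shown that $\Pi\,(\mathcal K-\mathcal K^{\rm pole})$ is the restriction to the light cone of a function analytic in $k$. Therefore

$$\Pi\,(\mathcal K-\mathcal K^{\rm pole})=\sum_{r}\omega^rP_r(\hat{\mathbf k}), \tag{4.17}$$

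where $P_r$ is a polynomial of degree at most $r$. A spherical harmonic $Y_L$ of degree $L$ is orthogonal to all $P_r$ with $r<L$. Thus, for every $L$,

$$\int d\Omega_{\hat k}\,Y_L\,\Pi\,\mathcal K=\int d\Omega_{\hat k}\,Y_L\,\Pi\,\mathcal K^{\rm pole}+\mathcal O(\omega^L). \tag{4.18}$$

The substitution in (4.3) exchanges $s\leftrightarrow s'$ and $p_{a,b}\cdot k\leftrightarrow-p'_{1,2}\cdot k$, and it fixes $t_\pi$ and $t_p$. It leaves $\Pi$ and $\mathcal K^{\rm pole}$ invariant, so $P_r$ has $r_2$ parity $(-1)^r$. If $Y_L$ has $r_2$ parity $(-1)^{L+1}$, the error in (4.18) improves to $\mathcal O(\omega^{L+1})$.

The integrals in (4.18) start at order $\omega^2$. For $0<\theta<\pi$ and $\mathcal K_0\ne0$, this leading term is nonzero for infinitely many $L$. Indeed, the limit of $\omega^{-2}\Pi\mathcal K^{\rm pole}$ has poles on four distinct curves of the complexified sphere, so it is not a polynomial in $\hat{\mathbf k}$.

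Equation (4.18) therefore gives radiative observables in terms of the unpolarized elastic cross section alone, with a relative error $\mathcal O(\omega^{L-2})$ for arbitrarily large $L$.

## V. THE REACTION $pp\to pp\gamma$

The elastic $pp$ amplitude, exchange terms included, is the matrix element of

$$H(x,y)=\sum_{r=1}^5A_r(x,y)\,O_r\otimes O_r \tag{5.1}$$

between the spinors of the lines $p_a\to p_1$ and $p_b\to p_2$. The $O_r\otimes O_r$ are the five Fermi covariants, and the $A_r$ are free of kinematic singularities [20].

We define $\mathcal A^{\rm on}_\lambda$ as $e$ times the sum of two copies of (3.13), one for each line. In each copy $H$ is (5.1), the vertex and propagator act on that line, and $t_\pi$ is replaced by the squared momentum transfer along the other line. By (3.14) this current is conserved and has the correct four residues.

Appendices A and B apply without change. Hence, at regular energies above $2m_p$, Eqs. (3.16), (4.3), and (4.7) hold with $4\times4$ spin matrices and a factor $\tfrac14$ in (4.1). The current $\mathcal A^{\rm on}$ need not be antisymmetric in the protons. The defect is part of $\mathbf X_{E,M}$ and does not affect the argument.

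The interference term is now

$$d_0=\frac e2\,{\rm Re}\,{\rm tr}\Big\{\mathcal T^\dagger\big[\mathbf J\cdot\mathbf X_E(0)+(\hat{\mathbf k}\times\mathbf J)\cdot\mathbf X_M(0)\big]\Big\}, \tag{5.2}$$

where $\mathbf J$ is (4.6) with $\eta=1$ and $v_\pi$ replaced by $v_p$. By (4.10), both $\mathbf J$ and $\hat{\mathbf k}\times\mathbf J$ integrate to zero over the photon direction. So does $d_1$, which is odd under $r_2$. We obtain

$$\int d\Omega_{\hat k}\,\mathcal K=\int d\Omega_{\hat k}\,\mathcal K^{\rm on}+\mathcal O(\omega^2)\qquad(pp\to pp\gamma). \tag{5.3}$$

Both integrals start at order $\omega^{-2}$. The terms of order $\omega^0$, $\omega$, $\omega^2$, and $\omega^3$ of the spectrum $\omega\,d\sigma/d\omega$ are therefore determined by the elastic $pp$ amplitudes and the proton's charge and magnetic moment. This holds at fixed $\theta$ and after integration over $\theta$.

## VI. CONCLUSIONS

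We have extended the soft-photon theorem for $\pi^\pm p$ scattering beyond the orders $\omega^{-1}$ and $\omega^0$. At every regular energy the following statements hold.

(i) The amplitude is the on-shell expression (3.11)–(3.13) plus an analytic remainder proportional to the photon field strength; see (3.16).

(ii) At order $\omega$ the remainder consists of the seven terms in (3.20). For real photons at order $\omega^n$ it contains only multipoles $j\le n$ and the $N_n$ functions counted in (3.23).

(iii) The elastic cross section fixes the asymmetry (4.5) up to $\mathcal O(\omega^3)$. It fixes the moments (4.18) up to relative order $\omega^{L-2}$.

(iv) The unpolarized cross section at relative order $\omega^2$ contains two unknown real functions; see (4.8). The moments (4.9) contain none through relative order $\omega^3$, and the spectrum (4.11) contains one.

(v) For $pp\to pp\gamma$ the spectrum contains no unknown function through relative order $\omega^3$; see (5.3).

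These results have definite limits. They hold at lowest order in $e$ and, like those of [8], they rest on the Landau criterion for analyticity. We have not estimated the radius of convergence, which must be expected to be small near thresholds and narrow resonances and at high energy. The functions $x_1,\dots,x_7$ are not determined by our conditions. Unitarity and crossing, which we have not used, may relate their values at different energies and angles.

## APPENDIX A: ANALYTICITY NEAR $k=0$

The vertex functions, and the propagators multiplied by $p^2-m^2$, are analytic near the mass shell and $k^2=0$; see Appendix B of [8]. It remains to treat the amputated four-point function and $\mathcal A^{(e)}_\lambda$. By definition, neither contains a graph in which one external hadron, with or without the current, is joined to the rest by a single line of the same particle.

We use the Landau conditions in the form of Coleman and Norton [14]. A singularity at real external momenta requires a contracted graph with at least one line which can be realized in space-time. Each line must be a stable on-shell particle moving freely forward in time, and four-momentum must be conserved at each vertex.

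Suppose such a graph exists at an elastic configuration. The current, if present, carries $k=0$ and does not enter the momentum balance.

Consider a vertex at which no internal line arrives. At least one internal line leaves it, so at least one incoming hadron is attached to it. If there were only one, stability would force the outgoing state to be a single line of the same particle, and this is excluded. So both incoming hadrons are attached, and there is exactly one such vertex. In the same way there is exactly one vertex from which no internal line leaves, and both outgoing hadrons are attached to it.

Between these two vertices, define in the c.m. system

$$S(x^0)=\sum_l\mathbf q_l\cdot\mathbf x_l(x^0).$$

The sum runs over the lines present at time $x^0$, with momenta $q_l$ and positions $\mathbf x_l$. By momentum conservation $S$ is continuous at intermediate vertices. It vanishes at both ends, where all lines meet and $\sum_l\mathbf q_l=0$. But

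$$\frac{dS}{dx^0}=\sum_l\frac{\mathbf q_l^2}{q_l^0}\ge0.$$

All lines are therefore at rest, and $\sqrt s$ is a sum of masses of stable particles. This is impossible at a regular energy. By the Landau criterion both functions are analytic there, which gives (3.6). The argument covers all $\mathbf n,\mathbf n'$. By compactness, the expansions in $k$ are uniform in the angles.

Finally, $f_0$ and $f_3/\sin\theta$ extend to even, $2\pi$-periodic analytic functions of $\theta$. They are therefore analytic in $\cos\theta$, also at $\cos\theta=\pm1$. Above threshold, $A$ and $B$ are linear combinations of them with analytic coefficients; see Eqs. (2.30) and (2.31) of [8]. Thus $A$ and $B$ are analytic near every physical point at a regular energy.

## APPENDIX B: $P$ AND $T$ RELATIONS

Write $\varepsilon^\lambda\mathcal A_\lambda=a_0+\mathbf a\cdot\boldsymbol\sigma$ in the rest frame of $K$. By rotation and $P$ invariance, $a_0$ is a scalar and $\mathbf a$ is an axial-vector function of $(\mathbf n,\mathbf n',k,\varepsilon)$. Under a reflection $r$ an axial vector is multiplied by $-r$. The choice $r=r_3$ gives the first line of (3.19).

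The antiunitary operator $PT$ leaves all momenta and $\mathcal J_\lambda(0)$ unchanged. It exchanges in and out states and maps $\chi$ to $\sigma_y\chi^*$. Its phases cancel, because the initial and final particles are the same. Therefore

$$\mathcal A_\lambda(p_1',p_2';p_a,p_b)=\sigma_y\,\mathcal A_\lambda(p_a,p_b;p_1',p_2')^{\top}\sigma_y. \tag{B1}$$

The exchange of initial and final momenta fixes $K$ and maps $(\mathbf n,\mathbf n',k)$ to $(\mathbf n',\mathbf n,-k)$. Since $\sigma_y\boldsymbol\sigma^\top\sigma_y=-\boldsymbol\sigma$, we get

$$a_0(\mathbf n',\mathbf n,-k,\varepsilon)=a_0(\mathbf n,\mathbf n',k,\varepsilon),\qquad \mathbf a(\mathbf n',\mathbf n,-k,\varepsilon)=-\mathbf a(\mathbf n,\mathbf n',k,\varepsilon). \tag{B2}$$

We now apply $r_2$, which restores the order of $\mathbf n$ and $\mathbf n'$. This gives

$$a_0(-r_2k,r_2\varepsilon)=a_0(k,\varepsilon),\qquad \mathbf a(-r_2k,r_2\varepsilon)=r_2\,\mathbf a(k,\varepsilon),$$

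which is the second line of (3.19).

The current $\mathcal A^{\rm on}$ is manifestly covariant under rotations and parity. To check (B1) for it, note that in the Dirac representation $\Sigma_y={\rm diag}(\sigma_y,\sigma_y)$ satisfies $\Sigma_y\gamma_\mu^\top\Sigma_y=\gamma_\mu$. With (2.1) it follows that

$$\sigma_y\big[\bar U(p)\,\gamma_{\mu_1}\cdots\gamma_{\mu_r}\,U(p')\big]^\top\sigma_y=\bar U(p')\,\gamma_{\mu_r}\cdots\gamma_{\mu_1}\,U(p). \tag{B3}$$

So (B1) means invariance under the exchange of initial and final momenta, combined with reversal of all products of $\gamma$ matrices.

This operation sends $k\to-k$ and exchanges $s\leftrightarrow s'$, $D_a\leftrightarrow D_1$, and $D_b\leftrightarrow D_2$. It fixes $K$, $Q$, $t_\pi$, $t_p$, $\Gamma_\lambda$, and $\delta H$. In both (3.12) and (3.13) it exchanges the two pole terms and fixes the other terms. Hence $\mathcal A^{\rm on}$ satisfies (B1). For $pp$ scattering the reversal acts on both lines and fixes each $O_r\otimes O_r$, so the same conclusion holds.

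## APPENDIX C: COMPARISON WITH EARLIER RESULTS

We first recover the result of [8]. There one sets $p'_{1,2}=p_{1,2}-l_{1,2}$, $p_s=p_a+p_b$, and $p_t=p_a-p_1$. Up to $\mathcal O(\omega^2)$,

$$s'=s-2p_s\cdot k,\qquad t_p=t-2p_t\cdot l_2,\qquad t_\pi=t+2p_t\cdot l_1.$$

With $H=H(s,t;Q)$, Eq. (3.12) becomes

$$\begin{aligned}
\mathcal M^\pi_\lambda={}&\Big[\frac{(2p_a-k)_\lambda}{D_a}+\frac{(2p_1'+k)_\lambda}{D_1}\Big]H+2\Big[\frac{p_s\cdot k}{p_a\cdot k}\,p_{a\lambda}-p_{s\lambda}\Big]\partial_sH\\
&+2\,p_t\cdot l_2\Big[\frac{p_{a\lambda}}{p_a\cdot k}-\frac{p_{1\lambda}}{p_1\cdot k}\Big]\partial_tH+\Big[\frac{\not{k}}2\Big(\frac{p_{a\lambda}}{p_a\cdot k}+\frac{p_{1\lambda}}{p_1\cdot k}\Big)-\gamma_\lambda\Big]B+\mathcal O(\omega).
\end{aligned}\tag{C1}$$

Multiplied by the pion charge and placed between the proton projectors, this is Eq. (3.43) of [8]. In the same way (3.13) gives their Eq. (3.44), after use of their Eqs. (B86) and (B87).

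For spinless particles and real photons, $\mathcal A^{\rm on}$ reduces to the amplitude of [17]. That amplitude was proposed as one of several soft-photon approximations, which differ at order $\omega$. Welsh and Fearing [21] pointed out that it can require elastic amplitudes outside the physical region, and that it does not respect exchange symmetry. The first problem does not arise for fixed $0<\theta<\pi$ and small $\omega$. The second does not affect (5.3).

The tree-level formulas of [9–11] contain a splitting analogous to (3.16). For four scalars, Eq. (4.9) of [11] gives, in our notation, $n(n+2)$ local Lorentz structures at order $\omega^n$. This agrees with our count for $a_0$ if only the first line of (3.19) is imposed. For photon emission in elastic scattering, the second line lowers the number to $\lceil n(n+2)/2\rceil$, that is, from three to two at order $\omega$. With the proton spin the reduction is from $4n(n+2)$ to $N_n$.

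A related mechanism is known in virtual Compton scattering. There, charge conjugation and crossing reduce the number of generalized polarizabilities from ten to six [22]. We do not know of an earlier derivation of (3.20) and (3.23), or of the cross-section relations (4.5), (4.9), (4.18), and (5.3).
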